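# Pinning Down Past LTL over Low-Dimensional Linear Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** LTL model-checking for linear dynamical systems of dimension at most three, with polynomial inequalities as atoms, is known to be in EXPSPACE. We determine its complexity up to quasi-polynomial reductions. The problem is PSPACE-hard, already for rotations of the plane observed through half-planes, and it can be solved in space $n^{O(\log n)}$, even with past-time operators. It is PSPACE-complete for formulae of bounded rank, a parameter that is at most one for flat formulae and at most logarithmic in general. The space bounds combine a locality theorem for Past LTL with Baker's theorem. By compressing the trace, we also obtain an EXPTIME algorithm, which applies to deterministic Muller automata as well. All the upper bounds extend to a class of systems of arbitrary dimension.

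## 1. Introduction

**Linear dynamical systems.** A linear dynamical system is given by a rational matrix $M$ and a rational vector $s$, and its only behaviour is the orbit $s,Ms,M^2s,\dots$. Such systems describe linear loops, linear recurrences and the distributions of Markov chains. Reachability of a point is decidable in polynomial time [9]. Reachability of a semialgebraic set is decidable in dimension three [2], whereas in dimension four polyhedral targets already encode hard questions of Diophantine approximation [5].

Karimov, Ouaknine and Worrell [12] went beyond reachability by proving that LTL model-checking with semialgebraic atoms is decidable in dimension three. Decidability was later extended to monadic second-order logic and to low-dimensional predicates in any ambient space [10, 11]. Recent preprints obtain decidability for all diagonalisable systems, see e.g. [8], where no bound on the running time is given.

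**The cost of temporal model-checking.** The procedure of [12] runs in exponential space. To our knowledge this bound has not been improved, and the problem was not known to be PSPACE-hard. The procedure bounds the time one may have to wait for a subformula to become true. Each nested until operator raises this bound to a polynomial power, which comes from Baker's theorem on linear forms in logarithms. The final bound is doubly exponential, so even a position in the relevant prefix of the orbit takes exponential space to write down.

**Our contributions.** We prove the following results for dimension at most three, where $n$ is the size of the instance.

- LTL model-checking is PSPACE-hard, even for planar rotations, linear atoms and flat formulae (Theorem 5.1).
- Past LTL model-checking can be solved in space $n^{O(\log n)}$, and it is PSPACE-complete for formulae of bounded rank (Theorem 7.3). The full problem is therefore equivalent to QBF under quasi-polynomial-time reductions.
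- Model-checking is in EXPTIME for Past LTL, even with shared subformulae, and for deterministic Muller automata (Theorem 7.4).

The upper bounds also hold in arbitrary dimension, for matrices with real spectrum and for diagonalisable matrices with one pair of non-real eigenvalues. We do not prove that the problem for unrestricted formulae is in PSPACE. Proposition 7.5 gives a Diophantine estimate that would imply it.

The main new ingredient is a locality theorem (Theorem 3.2). On a uniformly recurrent word, the distance over which an until or since operator has to look is governed by the *simpler* of its two arguments. Consequently, the exponent from Baker's theorem is compounded only logarithmically many times.

Several other ingredients come from earlier work. In dimension three, the description of the trace by a rotation, the bound on return times to an arc, and the idea of bounding the until operators are due to [2, 12]. We reprove what we need in arbitrary dimension. Our analysis of automata is a quantitative form of Semenov's argument [16, 18]. The lower bound follows the block encoding of QBF used for compressed paths in [15], and our task is to obtain such blocks from a rotation. The compression in Section 6 is a form of the classical Euclidean induction on rotations [17]. Related expansions are used to study automata in [4].

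## 2. Linear Dynamical Systems and their Temporal Logic

For an infinite word $w$, we write $w(i)$ for the letter at position $i\ge0$, and $w[i,j)$ or $w[i,j]$ for factors. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|x\|$ is the distance from $x$ to the nearest integer. Numbers are encoded in binary.

### 2.1. Systems

An *atom* is an inequality $p>0$ or $p\geq0$ with $p\in\mathbb Z[x_1,\dots,x_d]$. As in [12], polynomials are encoded densely: the coefficients of all monomials of degree at most $\deg p$ are listed.

**Definition 2.1 (System).** A *system* $\mathcal S$ of dimension $d$ consists of a matrix $M\in\mathbb Q^{d\times d}$, a vector $s\in\mathbb Q^d$ and a finite set $\mathrm{AT}$ of atoms. Its *trace* is the infinite word $w$ over $\Sigma=2^{\mathrm{AT}}$ such that $w(t)$ is the set of atoms satisfied by $M^ts$.

We write $\mathcal{LDS}(d)$ for the class of systems of dimension at most $d$. A system, of any dimension, is *one-angle* if

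- all eigenvalues of $M$ are real, or
- $M$ is diagonalisable over $\mathbb C$ and has exactly two distinct non-real eigenvalues.

We write $\mathcal{OA}$ for this class. A real matrix of dimension at most three with a non-real eigenvalue has pairwise distinct eigenvalues, so $\mathcal{LDS}(3)\subseteq\mathcal{OA}$.

### 2.2. Linear-Time Temporal Logic with Past

The formulae of PLTL are given by
$$\phi::=a\mid\neg\phi\mid\phi\wedge\phi\mid \mathsf X\phi\mid \mathsf X^{-1}\phi\mid\phi\,\mathsf U\,\phi\mid\phi\,\mathsf S\,\phi\qquad(a\in\mathrm{AT}).$$
An atom $a$ holds at position $i$ if $a\in w(i)$. For the temporal operators:

- $\mathsf X\phi$ holds at $i$ if $\phi$ holds at $i+1$;
- $\mathsf X^{-1}\phi$ holds at $i$ if $i>0$ and $\phi$ holds at $i-1$;
- $\phi\,\mathsf U\,\psi$ holds at $i$ if $\psi$ holds at some $j\ge i$ and $\phi$ holds throughout $[i,j)$;
- $\phi\,\mathsf S\,\psi$ holds at $i$ if $\psi$ holds at some $j\le i$ and $\phi$ holds throughout $(j,i]$.

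LTL is the fragment without $\mathsf X^{-1}$ and $\mathsf S$. Formulae are encoded as strings unless stated otherwise. The following parameter is a variant of the Strahler number of a tree.

**Definition 2.2 (Rank).** Atoms have rank $0$, unary operators preserve the rank, and $\mathrm{rk}(\phi\wedge\psi)=\max(\mathrm{rk}\,\phi,\mathrm{rk}\,\psi)$. Finally,
$$\mathrm{rk}(\phi\,\mathsf U\,\psi)=\mathrm{rk}(\phi\,\mathsf S\,\psi)=\max\bigl(\mathrm{rk}\,\phi,\ \mathrm{rk}\,\psi,\ 1+\min(\mathrm{rk}\,\phi,\mathrm{rk}\,\psi)\bigr).$$

We write $\mathrm{PLTL}_k$ for the set of formulae of rank at most $k$. By induction, a formula of rank $k$ has at least $2^k$ occurrences of atoms. Hence **a formula of length $n$ has rank at most $\log_2n$**. An LTL formula is *flat* if the left argument of every $\mathsf U$ is a Boolean combination of atoms. Flat formulae have rank at most one, however deeply their operators are nested.

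For a specification language $\mathrm L$ and a class $\mathcal C$ of systems, the problem $\mathrm{MC}(\mathrm L,\mathcal C)$ is defined as follows.

> **Input:** A system $\mathcal S\in\mathcal C$ and a specification in $\mathrm L$ over its atoms.
> **Output:** Does the trace of $\mathcal S$ satisfy the specification at position $0$?

Besides formulae, we consider the class DMA of complete deterministic Muller automata, whose transitions may be labelled by Boolean combinations of atoms. The bound that we improve is the following.

**Theorem 2.3 ([12]).** $\mathrm{MC}(\mathrm{LTL},\mathcal{LDS}(3))$ is in EXPSPACE.

## 3. Locality Theorem for PLTL

This section concerns words only. We show that if every factor outside an initial segment recurs at a polynomial rate, then no formula has to wait long for a witness.

**Definition 3.1.** Let $A,\kappa\ge1$ be integers. A word $w$ is *$(A,\kappa)$-recurrent* if, for all $\ell\ge1$ and all $i,j\ge A$, the factor $w[i,i+\ell)$ has an occurrence starting in $[j,j+A\ell^\kappa]$.

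This property is preserved when $A$ or $\kappa$ increases. Throughout the section, $w$ is $(A,\kappa)$-recurrent.

**Theorem 3.2 (Locality).** Let $\phi\in\mathrm{PLTL}_k$ have at most $m$ distinct subformulae, and let
$$H=(3mA)^{(\kappa+1)^{k+1}}.$$
For every subformula $\chi$ of $\phi$ and every $i\geq 0$, if $\chi$ holds at some position $\ge i$, then it holds at some position in $[i,i+H]$.

### 3.1. Local Formulae

Let $T\ge A+r$. A formula is *$(T,r)$-local* if it has the same truth value at any two positions $i,j\ge T$ with $w[i-r,i+r]=w[j-r,j+r]$. It remains local if $T$ and $r$ are increased, subject to $T\ge A+r$. We put
$$g(r)=A(2r+1)^\kappa.$$

**Lemma 3.3.** If a $(T,r)$-local formula holds at some position $\ge T$, then it holds somewhere in $[j,j+g(r)]$ for every $j\ge T$.

**Proof.** Suppose that it holds at $i\ge T$. Both $i-r$ and $j-r$ are at least $A$. So $w[i-r,i+r]$ has an occurrence centred at some $j'\in[j,j+g(r)]$, and the formula holds at $j'$. ∎

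In the next lemma, the new radius involves $g(r)$ but not $g(R)$. The larger quantity $g(R)$ affects only the threshold, to which $g$ is never applied.

**Lemma 3.4.** Let $\phi$ be $(T,r_1)$-local and $\psi$ be $(T,r_2)$-local. Put $r=\min(r_1,r_2)$ and $R=\max(r_1,r_2)$. Then $\phi\,\mathsf U\,\psi$ and $\phi\,\mathsf S\,\psi$ are $(T+g(R),\,R+g(r))$-local.

**Proof.** Call a position *decisive* if it satisfies $\psi$ or $\neg\phi$. The value of $\phi\,\mathsf U\,\psi$ at $i$ is the value of $\psi$ at the first decisive position $\ge i$. The value of $\phi\,\mathsf S\,\psi$ at $i$ is the value of $\psi$ at the last decisive position $\le i$. Each is false if the position in question does not exist.

One of the formulae $\psi$ and $\neg\phi$ is $(T,r)$-local. Call it $\chi$. The other one, $\chi'$, is $(T,R)$-local.

*Case 1: $\chi$ holds at some position $\ge T$.* Let $i\ge T+g(R)$. By Lemma 3.3, both $[i-g(r),i]$ and $[i,i+g(r)]$ contain a decisive position. So the values of the two formulae at $i$ are determined by the values of $\phi$ and $\psi$ on $[i-g(r),i+g(r)]$. All these positions are at least $T$. Those values are therefore determined by the factor of radius $R+g(r)$ centred at $i$.

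*Case 2: $\chi$ fails at all positions $\ge T$.* We show that both formulae are constant from $T+g(R)$ onwards. This is immediate if no position $\ge T$ is decisive.

Otherwise, the decisive positions $\geq T$ are exactly those that satisfy $\chi'$. The formula $\psi$ has the same value at all of them: false if $\chi$ is $\psi$, and true if $\chi'$ is $\psi$. By Lemma 3.3 applied to $\chi'$, every $i\ge T+g(R)$ has a decisive position in $[T,i]$ and one in $[i,\infty)$. So both formulae take this common value at $i$. ∎

### 3.2. Proof of Theorem 3.2

Define an increasing sequence by $b_0=1$ and $b_{j+1}=g(mb_j)$. Let atoms have height $1$, so that every subformula has height at most $m$. We prove the following by induction on $h\le m$.

**(Claim)** For $j\le k$, every subformula of height at most $h$ and rank at most $j$ is $(A+hb_{k+1},\,hb_j)$-local.

Atoms and Boolean operators are immediate. The operators $\mathsf X$ and $\mathsf X^{-1}$ turn a $(T,r)$-local formula into a $(T+1,r+1)$-local one, which suffices.

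For $\mathsf U$ and $\mathsf S$, we have $j\ge1$, and one argument has rank at most $j-1$. We apply Lemma 3.4 with
$$T=A+(h-1)b_{k+1},\qquad r=(h-1)b_{j-1},\qquad R=(h-1)b_j.$$
Since $g(R)\le b_{k+1}$ and $g(r)\le b_j$, the claim follows.

Thus $\chi$ is $(T,mb_k)$-local for $T=A+mb_{k+1}$. Suppose that it holds at a position $\geq i$. Either this position is below $T$, or Lemma 3.3 provides one in $[\max(i,T),\max(i,T)+b_{k+1}]$. In both cases $\chi$ holds somewhere in $[i,i+T+b_{k+1}]$.

It remains to bound $T+b_{k+1}$. Put $c_j=3mAb_j$. Then $c_0=3mA$ and
$$c_{j+1}\le 3mA\cdot A(3mb_j)^\kappa\le c_j^{\kappa+1}.$$
Hence $T+b_{k+1}\le c_{k+1}\le H$. ∎

### 3.3. A Horizon for Automata

For automata, the number of iterations is linear in the number of states.

**Lemma 3.5.** Consider a complete deterministic automaton with $m$ states, and let $H=(3A)^{(\kappa+1)^{2m}}$. Its run on $w$ enters a state $f$ infinitely often iff it enters $f$ while reading $w[H,2H)$.

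**Proof.** For a finite word $u$, let $I(u)$ be the set of all states $q\cdot u$. Let $J(u)\subseteq I(u)$ be the set of states $q\cdot u$ such that the run from $q$ on $u$ takes no transition into $f$.

Call a factor *late* if it occurs at a position $\ge A$. A *return* to $u$ is a word $x$ such that $1\le|x|\le A|u|^\kappa+1$ and $ux$ is a late factor ending with $u$. Every return satisfies $I(ux)\subseteq I(u)$ and $J(ux)\subseteq J(u)$.

Start with $u=w(A)$. As long as some return $x$ makes one of these inclusions strict, replace $u$ by $ux$. This happens at most $2m-1$ times, and each time $3A|ux|\le(3A|u|)^{\kappa+1}$. The final word $u$ therefore satisfies
$$A+A|u|^\kappa+|u|\le(3A|u|)^{\kappa+1}\le H.$$

Let $x$ be a return to this $u$. Since $I(u)\cdot x=I(ux)=I(u)$, the word $x$ permutes $I(u)$. Moreover, $J(u)=J(ux)=J'\cdot x$, where $J'$ is the set of states of $J(u)$ from which $x$ can be read without entering $f$. By cardinality, $J'=J(u)$. So $x$ permutes $J(u)$ without entering $f$, and it also permutes $I(u)\setminus J(u)$.

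Now consider the successive occurrences of $u$ that start at positions $\ge A$. The first one lies within $w[0,H)$, and the word between the ends of two successive ones is a return. If the state after the first occurrence is in $J(u)$, then $f$ is never entered again. Otherwise, the state after each occurrence is outside $J(u)$, so $f$ is entered during each occurrence. One of these occurrences lies within $w[H,2H)$. ∎

## 4. Underlying Structures: Codings of Rotations

We now show that traces of one-angle systems are recurrent in the sense of Definition 3.1. Fix $\mathcal S\in\mathcal{OA}$ of size at most $n$, with trace $w$. A quantity is *polynomial* if it is bounded by a polynomial in $n$ that does not depend on $\mathcal S$.

### 4.1. Arithmetical Tools

Let $\mathrm h$ be the absolute logarithmic Weil height. We use the following facts. For (F1) and (F2), see [20, Chapter 3].

**(F1)** Conjugate numbers have equal heights, and $\mathrm h(\alpha^k)=|k|\,\mathrm h(\alpha)$. If $P\neq0$ is an integer polynomial whose coefficients have absolute values summing to $\|P\|_1$, then
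$$\mathrm h(P(\alpha_1,\dots,\alpha_r))\le\log\|P\|_1+\sum_i\deg_{X_i}(P)\,\mathrm h(\alpha_i).$$
A root of a non-zero polynomial with algebraic coefficients $\gamma_j$ has height at most $\log2+\sum_j\mathrm h(\gamma_j)$.

**(F2)** (Liouville) If $\alpha\ne0$ has degree $D$, then $\bigl|\log|\alpha|\bigr|\le D\,\mathrm h(\alpha)$.

**(F3)** (Dobrowolski [7]) If $\alpha\ne0$ has degree $D$ and is not a root of unity, then $\mathrm h(\alpha)\ge C_1/D^2$, where $C_1>0$ is an absolute constant.

**(F4)** (Baker and Wüstholz [3]) Let $\alpha_1,\alpha_2,\alpha_3$ have modulus $1$, lie in a number field of degree $D$, and have heights at most $h$, where $h\ge4$. Let $k_1,k_2,k_3$ be integers of absolute value at most $B$, where $B\ge3$. If $\Lambda=\sum_i k_i\log\alpha_i$, with principal logarithms, is non-zero, then $|\Lambda|\ge B^{-C_2D^6h^3}$. Here $C_2$ is an absolute constant.

An algebraic number is *small* if its degree and height are polynomial. Smallness is preserved by a bounded number of field operations, complex conjugations and square roots. By (F2), a non-zero small number has modulus between $2^{-\nu}$ and $2^\nu$ for some polynomial $\nu$.

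**Lemma 4.1.** Let $\xi$ and $\zeta$ be small, with $|\xi|=1$. There are polynomial integers $\nu,c\ge1$ such that, for all $k\in\mathbb Z$ with $\xi^k\ne\zeta$,
$$|\xi^k-\zeta|\ge2^{-\nu}(|k|+1)^{-c}.$$

**Proof.** If $|\zeta|\ne1$, the left side is at least the non-zero small number $\bigl||\zeta|-1\bigr|$. Otherwise, the principal logarithm of $\xi^k/\zeta$ is
$$\Lambda=k\log\xi-\log\zeta+2l\log(-1)$$
for an integer $l$ with $|2l|\le|k|+2$. We have $\Lambda\neq0$ and $|\xi^k-\zeta|=|e^\Lambda-1|\ge2|\Lambda|/\pi$. Apply (F4) with $B=3(|k|+1)$. ∎

### 4.2. From Traces to Rotations

**Proposition 4.2.** One can compute, in time $2^{n^{O(1)}}$,

- integers $L,N\ge1$ such that $L$ and $\log N$ are polynomial,
- a small number $\xi=e^{2\pi i\theta}$ with $\theta\in(0,1)$ irrational,
- a set $Z\subseteq\mathbb T$ of polynomial cardinality with $0\in Z$, given by the numbers $e^{2\pi iz}$ for $z\in Z$, which are small,
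- a map $F:\mathbb T\setminus Z\to\Sigma^L$ that is constant on each arc of $\mathbb T\setminus Z$,

such that, for all $\tau\ge N$, we have $\tau\theta\notin Z$ and $w[L\tau,L\tau+L)=F(\tau\theta)$.

**Proof.** *Choice of $L$ and $\xi$.* If $M$ has real spectrum, let $L=2$. If its non-real eigenvalues are $\lambda,\bar\lambda$ and $\lambda/\bar\lambda$ is a root of unity, let $L$ be twice the order of $\lambda/\bar\lambda$. This order is at most $2d^4$, because $\lambda/\bar\lambda$ has degree at most $d^2$. We call these two situations the *periodic case*. In this case all eigenvalues of $M^L$ are non-negative reals. We put $\xi=(3+4i)/5$, which is not a root of unity.

In the remaining *rotating case*, let $L=2$ and $\xi=\lambda/\bar\lambda$. Then $M^L$ is diagonalisable, and each of its eigenvalues is a non-negative real or equals $|\lambda|^2\xi^{\pm1}$.

*Closed form.* Fix $r\in[0,L)$ and the polynomial $p$ of an atom. Let $\delta=\deg p$ and $u_\tau=p(M^{L\tau+r}s)$. The polynomials of degree at most $\delta$ form a space of dimension $K$, and $\delta\le K\le n$ because the encoding is dense. On this space, the map $\Psi:q\mapsto q\circ M^L$ has a rational matrix of polynomial size, and $u_\tau=(\Psi^\tau p)(M^rs)$.

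By triangularising $M^L$, we see that the eigenvalues of $\Psi$ are products of at most $\delta$ eigenvalues of $M^L$. So each non-zero eigenvalue $\mu$ equals $|\mu|\xi^j$ with $|j|\le\delta$, and $j=0$ in the periodic case. It is small, being a root of the characteristic polynomial of $\Psi$. In the rotating case, $\Psi$ is diagonalisable. For $\tau\ge K$ we have
$$u_\tau=\sum_{\mu,e}\gamma_{\mu,e}\,\tau^e\mu^\tau,$$
where $\mu$ ranges over the non-zero eigenvalues and $e$ is less than the multiplicity of $\mu$. In the rotating case, $\gamma_{\mu,e}=0$ for $e>0$.

This sum has $K'\le K$ terms. The sequences $\tau^e\mu^\tau$ form a basis of the solutions of a recurrence of order $K'$ with non-zero constant term. Hence the $\gamma_{\mu,e}$ are the unique solution of the linear system given by $\tau=K,\dots,K+K'-1$. By Cramer's rule and (F1), their heights are polynomial. By uniqueness, $\sigma(\gamma_{\mu,e})=\gamma_{\sigma(\mu),e}$ for every automorphism $\sigma$ of $\overline{\mathbb Q}$. So $\gamma_{\mu,e}\in\mathbb Q(\mu)$, and it is small.

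*Dominant part.* If all the coefficients vanish, put $f=0$. Otherwise, let $(\rho,e_0)$ be the lexicographically largest pair $(|\mu|,e)$ with $\gamma_{\mu,e}\ne0$, and put
$$f(X)=\sum_{|j|\le\delta}\gamma_{\rho\xi^j,e_0}X^j,$$
where undefined coefficients are zero. The numbers $\rho\xi^j$ are pairwise distinct. The Laurent polynomial $f$ is non-zero, and it is real on the unit circle by conjugate symmetry. Write
$$u_\tau=\tau^{e_0}\rho^\tau\bigl(f(\xi^\tau)+\varepsilon_\tau\bigr).$$
If $|\mu|<\rho$, then $1-|\mu|/\rho$ is a positive small number. For a sufficiently large polynomial $\nu$, we obtain the following estimates.

- In the periodic case, $f$ is a constant of modulus at least $2^{-\nu}$, and
$$|\varepsilon_\tau|\le2^\nu/\tau+2^\nu\tau^K\exp(-\tau2^{-\nu}).$$
- In the rotating case, $|\varepsilon_\tau|\le2^\nu\tau^K\exp(-\tau2^{-\nu})$. The coefficients of $f$ lie in $\mathbb Q(\rho,\xi)$, which has polynomial degree. So its non-zero roots $\zeta$, of which there are at most $2\delta$ with multiplicity, are small. An equality $\xi^\tau=\zeta$ forces $\tau=\mathrm h(\zeta)/\mathrm h(\xi)$, which is polynomial by (F3). For larger $\tau$, factoring $f$ and applying Lemma 4.1 to each factor gives $|f(\xi^\tau)|\ge2^{-\nu}\tau^{-\nu}$.

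Since $\log\tau\le\sqrt\tau$, in both cases $|\varepsilon_\tau|<|f(\xi^\tau)|$ for all $\tau\ge N$, for some $N\geq K$ with $\log N$ polynomial. So $u_\tau$ and $f(\xi^\tau)$ have the same sign for $\tau\ge N$. This also holds when $f=0$.

*The coding.* Take one $N$ for all pairs $(p,r)$. Let $Z$ consist of $0$ and of all $z$ such that $e^{2\pi iz}$ is a root of one of the non-zero $f$. On each arc of $\mathbb T\setminus Z$, every $f$ has constant sign, and these signs define $F$.

The number $N$ can be taken to depend on $n$ only. The polynomials $f$ are obtained by linear algebra and comparisons in the field generated by $i$ and the eigenvalues of $M$. This field has degree at most $2\cdot d!$, so it can be constructed, and these operations performed, in exponential time [13]. The set $Z$ and the signs on its arcs are then found by root isolation. ∎

Apply Lemma 4.1 with $\zeta=e^{2\pi i(z'-z)}$. We obtain a function $\Delta(\ell)=A_0\ell^c$, where $A_0$ and $c$ are positive integers with $\log A_0$ and $c$ polynomial, such that for all $z,z'\in Z$ and $|k|<\ell$,
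$$\|k\theta+z-z'\|=0\quad\text{or}\quad\|k\theta+z-z'\|\ge1/\Delta(\ell).\tag{1}$$

### 4.3. Recurrence of Traces

**Proposition 4.3.** The trace $w$ is $(A,\kappa)$-recurrent, with $\log A$ polynomial and $\kappa=c(c+1)$.

**Proof.** Let $i,j\ge LN$, let $\ell\ge1$ and let $\tau=\lfloor i/L\rfloor$. The factor $w[i,i+\ell)$ lies within the $\ell$ blocks $F(\tau\theta),\dots,F((\tau+\ell-1)\theta)$.

Put $Q=\Delta(\ell)$. By (1), the points $z-k\theta$, with $z\in Z$ and $0\le k<\ell$, cut $\mathbb T$ into open arcs of length at least $1/Q$. The point $\tau\theta$ lies in one of these arcs, say $J$. Every $\tau'\ge N$ with $\tau'\theta\in J$ gives the same $\ell$ blocks.

By Dirichlet's theorem, there is $q\in[1,Q]$ with $\|q\theta\|<1/Q$. By (1), $\|q\theta\|\ge1/\Delta(2Q)$. So the points $(\lceil j/L\rceil+yq)\theta$, for $0\le y\le\Delta(2Q)$, go round the whole circle in steps shorter than $J$. One of them lies in $J$. The factor therefore has an occurrence starting in $[j,\,j+2L+LQ\Delta(2Q)]$.

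Since $Q\Delta(2Q)=2^cA_0^{c+2}\ell^{c(c+1)}$, we can take $A=\max(LN,\,3L\,2^cA_0^{c+2})$. ∎

## 5. A Lower Bound in the Plane

**Theorem 5.1.** $\mathrm{MC}(\mathrm{LTL},\mathcal{LDS}(2))$ is PSPACE-hard, even when $M$ is a rotation, the atoms have degree one and the formula is flat.

The reduction is from QBF [19]. Visits to nested arcs divide time into nested blocks, and the side of the arc on which a block ends gives the value of a variable. We choose an angle close to a badly approximable number, so that every block has sub-blocks of both values.

**Proof.** Let $\Phi=\mathsf Q_1v_1\cdots \mathsf Q_mv_m\,\psi(v_1,\dots,v_m)$ be a quantified Boolean formula. Put $E_j=128^{m+1-j}$ for $0\le j\le m$.

*The system.* Compute a rational $u$ within $1/(28E_0^2)$ of $\tan(\pi(\sqrt2-1))$, and let
$$M=\frac1{1+u^2}\begin{pmatrix}1-u^2&-2u\\2u&1-u^2\end{pmatrix},\qquad s=\begin{pmatrix}1\\0\end{pmatrix}.$$
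Then $M$ is the rotation by $2\pi\theta$, where $\theta=\arctan(u)/\pi$ is within $1/(28E_0^2)$ of $\sqrt2-1$.

If $q\geq1$ and $p$ is the integer nearest to $q\sqrt2$, then
$$\|q\sqrt2\|=\frac{|2q^2-p^2|}{q\sqrt2+p}\ge\frac2{7q}.$$
Consequently,
$$\|q\theta\|\ge\frac2{7q}-\frac1{28q}=\frac1{4q}\qquad\text{for }1\le q\le E_0.\tag{2}$$

For each $j$, compute a rational number of the form $\cos(2\pi\eta_j)$ with $6/E_j\le\eta_j\le8/E_j$. As for $u$, this requires $O(m)$ bits of precision. After clearing denominators, we take the atoms
$$a_j:\ x_1\ge\cos(2\pi\eta_j)\qquad\text{and}\qquad b:\ x_2>0.$$
The atom $a_j$ holds at $t$ iff $\|t\theta\|\le\eta_j$. In particular, it holds at $0$, and it implies $a_{j+1}$.

**(Claim 1)** Any $E_j$ consecutive positions include one that satisfies $a_j\wedge b$ and one that satisfies $a_j\wedge\neg b$.

By Dirichlet's theorem, there are coprime $p,q$ with $1\le q\le E_j$ and $|q\theta-p|<1/E_j$. By (2), $q>E_j/4$. Let $t_0$ be the first of the given positions. For $0\le t<q$, the point $(t_0+t)\theta$ is within $1/E_j$ of $t_0\theta+tp/q$. The latter points are equally spaced, with gaps $1/q<4/E_j$. So every point of $\mathbb T$ is at distance less than $3/E_j$ from some $(t_0+t)\theta$. It remains to apply this to the midpoints of the arcs $(0,\eta_j)$ and $(-\eta_j,0)$.

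**(Claim 2)** For $j<m$, distinct positions satisfying $a_j$ are at least $2E_{j+1}$ apart.

Their distance $q$ satisfies $\|q\theta\|\le16/E_j$. By (2), either $q>E_0$ or $q\ge E_j/64=2E_{j+1}$.

*Blocks.* A *$j$-block* is an interval $(t,t']$, where $t<t'$ are successive positions satisfying $a_j$. Its *colour* is the truth value of $b$ at $t'$. The $j$-blocks partition the positive integers. For $j<m$, each $j$-block is a union of $(j+1)$-blocks, called its *children*.

By Claim 2, such a $j$-block has at least $2E_{j+1}$ positions. By Claim 1, its first child ends within the first $E_{j+1}$ positions, and children of both colours end within the next $E_{j+1}$. So both colours occur among the children other than the first.

*The formula.* Define
$$\beta_j=\neg a_j\,\mathsf U\,(a_j\wedge b),\qquad \Diamond_j\chi=\neg a_j\,\mathsf U\,(\neg a_j\wedge a_{j+1}\wedge \mathsf X\chi).$$
At a positive position, $\beta_j$ gives the colour of the current $j$-block. At the first position of a $j$-block, $\Diamond_j\chi$ holds iff $\chi$ holds at the first position of some child other than the first.

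Let $\phi_m=\psi(\beta_1,\dots,\beta_m)$. For $j<m$, let
$$\phi_j=\begin{cases}\Diamond_j\phi_{j+1}&\text{if }\mathsf Q_{j+1}=\exists,\\ \neg\Diamond_j\neg\phi_{j+1}&\text{if }\mathsf Q_{j+1}=\forall.\end{cases}$$
Let $t$ be the first position of a $j$-block, and let $e_1,\dots,e_j$ be the colours of the blocks of levels $1,\dots,j$ that contain $t$. By downward induction on $j$, the formula $\phi_j$ holds at $t$ iff
$$\mathsf Q_{j+1}v_{j+1}\cdots \mathsf Q_mv_m\ \psi(e_1,\dots,e_j,v_{j+1},\dots,v_m)$$
is true. Indeed, moving to a child preserves $e_1,\dots,e_j$, and both values of $e_{j+1}$ are available.

Hence $\mathsf X\phi_0$ holds at $0$ iff $\Phi$ is true. This formula is flat, and the whole instance is built in polynomial time. ∎

## 6. From a Long Prefix to a Short Program

For the time bounds, we need to handle prefixes of the trace that are too long to write down. A *straight-line program* (SLP) is an acyclic grammar that generates a single word, with rules of the forms $X\to YY'$, $X\to a$ and $X\to\varepsilon$. Its size is its number of rules. The following standard operations take polynomial time, see [14].

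- Raising a word to a power $e$, given in binary, adds $O(\log(e+2))$ rules.
- Taking a prefix or a suffix of a given length at most doubles the size.
- Applying a deterministic letter-to-letter transducer with $q$ states, reading in either direction, multiplies the size by at most $q$.

**Lemma 6.1.** Let $0\le P,x<Q$ and $\ell\ge0$ be integers given in binary. Let $f:\{0,\dots,Q-1\}\to\Sigma^*$ be given by a partition into $e$ intervals on which it is constant, together with SLPs for its values. An SLP for
$$W(f,Q,P,x,\ell)=\prod_{y=0}^{\ell-1}f\bigl((x+yP)\bmod Q\bigr)$$
can be computed in polynomial time.

**Proof.** The cases $\ell=0$ and $P=0$ are immediate. If $P>Q/2$, the reflection $v\mapsto Q-1-v$ replaces $P$ by $Q-P$. So assume $0<P\le Q/2$.

Split the sequence of arguments into maximal increasing segments, called *laps*. There are $\lfloor(x+(\ell-1)P)/Q\rfloor+1$ laps. Each lap contributes a product of at most $e$ powers of values of $f$, with exponents computable by division. This settles the case of at most two laps.

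A lap other than the first and the last starts at some $v\in[0,P)$. It contributes
$$f'(v)=f(v)f(v+P)f(v+2P)\cdots,$$
where the product runs over the arguments below $Q$. The next lap starts at $(v-Q)\bmod P$.

The number of these arguments in an interval $[a,b)$ is $\lceil(b-v)/P\rceil-\lceil(a-v)/P\rceil$. As a function of $v$, this number can change only at $a\bmod P$ and at $b\bmod P$. So $f'$ is constant on each of at most $e+1$ intervals. The laps other than the first and the last together contribute
$$W\bigl(f',\,P,\,(-Q)\bmod P,\,(x-Q)\bmod P,\,\ell'\bigr),$$
where $\ell'\le\ell$ is their number. We compute this word recursively.

The modulus is at least halved at each call, so there are $O(\log Q)$ calls. Each call adds $O((e+\log Q)^2\log Q)$ rules to a common grammar, and the base case adds $O(\log(\ell+2))$. ∎

**Proposition 6.2.** Given $\mathcal S\in\mathcal{OA}$ of size $n$ and $\ell\ge1$, an SLP for $w[0,\ell)$ can be computed in time polynomial in $2^{n^{O(1)}}+\log\ell$.

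**Proof.** Apply Proposition 4.2, and compute the first $LN$ letters directly. If $\ell\le N$, we take a prefix. Otherwise, it suffices to generate the blocks $F(\tau\theta)$ for $N\le\tau\le\ell$, append them and take a prefix.

Let $0=z_0<\dots<z_{e-1}<1$ be the points of $Z$, and let $z_e=1$. Put $Q=(\ell+3)\Delta(\ell+1)$. Compute an integer $P$ within $1$ of $Q\theta$ and integers $\hat z_j$ within $1$ of $Qz_j$, with $\hat z_0=0$ and $\hat z_e=Q$. This only requires the arguments of small algebraic numbers to $O(\log Q)$ bits. By (1), the $\hat z_j$ are strictly increasing and $0<P<Q$.

Let $N\le\tau\le\ell$, and suppose that the fractional part of $\tau\theta$ lies in $(z_j,z_{j+1})$. By (1), its distance to both ends is at least $(\ell+3)/Q$. Since $|\tau P-\tau Q\theta|\le\ell$, we get
$$\tau P\bmod Q\in[\hat z_j,\hat z_{j+1}).$$
So Lemma 6.1 applies, with $f$ taking on $[\hat z_j,\hat z_{j+1})$ the value that $F$ takes on $(z_j,z_{j+1})$. ∎

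## 7. Model-checking PLTL over One-Angle Systems

Consider an instance $(\mathcal S,\phi)$ of size $n$, where $\phi$ has rank $k$ and $m$ distinct subformulae. By Proposition 4.3, there is a fixed polynomial $p^\star$ such that the trace is $(A,\kappa)$-recurrent for $A=2^{p^\star(n)}$ and $\kappa=p^\star(n)$. The corresponding number $H$ from Theorem 3.2 satisfies
$$\log H=(\kappa+1)^{k+1}\log(3mA)=n^{O(k+1)}.\tag{3}$$
The decision procedure computes $H$ and returns $\mathrm{Eval}(\phi,0)$.

**Algorithm 1.** $\mathrm{Eval}(\chi,i)$

1. If $\chi$ is an atom, test whether $M^is$ satisfies it.
2. If the main operator of $\chi$ is $\neg$, $\wedge$, $\mathsf X$ or $\mathsf X^{-1}$, apply its definition recursively.
3. If $\chi=\chi_1\,\mathsf U\,\chi_2$, scan $j=i,i+1,\dots,i+H$. If $\chi=\chi_1\,\mathsf S\,\chi_2$, scan $j=i,i-1,\dots,0$. For each $j$:
   - if $\mathrm{Eval}(\chi_2,j)$ is true, return true;
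   - otherwise, if $\mathrm{Eval}(\chi_1,j)$ is false, return false.
4. If the scan ends, return false.

**Lemma 7.1.** The call $\mathrm{Eval}(\phi,0)$ runs in space polynomial in $n+\log H$.

**Proof.** The recursion has depth at most $m$, and all positions are at most $mH$. It remains to implement line 1.

Write $M=M'/q$ and $s=s'/q$, with $M'$ and $s'$ integral and $q$ a positive integer. For a polynomial $p$ of degree $\delta$, the number $q^{(i+1)\delta}p(M^is)$ is an integer. By repeated squaring, it is computed by a circuit over $\{+,-,\times\}$ of size polynomial in $n+\log(i+1)$. The sign of an integer given by such a circuit can be determined in the counting hierarchy, hence in polynomial space [1]. ∎

**Lemma 7.2.** For every subformula $\chi$ of $\phi$, $\mathrm{Eval}(\chi,i)$ returns true iff $\chi$ holds at $i$.

**Proof.** We use structural induction. Only the clause for $\mathsf U$ differs from the semantics. If $\chi_1\,\mathsf U\,\chi_2$ holds at $i$, then the first position $j\ge i$ that satisfies $\chi_2$ is a witness. By Theorem 3.2, $j\le i+H$, so the scan finds it. Conversely, the scan returns true only at a witness. ∎

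Our main result follows.

**Theorem 7.3.** Let $\mathcal C$ be $\mathcal{LDS}(2)$, $\mathcal{LDS}(3)$ or $\mathcal{OA}$.

1. $\mathrm{MC}(\mathrm{LTL},\mathcal C)$ and $\mathrm{MC}(\mathrm{PLTL},\mathcal C)$ are PSPACE-hard and can be solved in space $n^{O(\log n)}$.
2. For every fixed $k\ge1$, $\mathrm{MC}(\mathrm{PLTL}_k,\mathcal C)$ is PSPACE-complete. So is its restriction to flat LTL formulae.

**Proof.** The lower bounds are given by Theorem 5.1. By (3) and Lemmas 7.1 and 7.2, formulae of rank $k$ are checked in space $n^{O(k+1)}$. Every formula has rank at most $\log_2n$. ∎

A computation in space $n^{O(\log n)}$ can be translated into a quantified Boolean formula in time $n^{O(\log n)}$ [19]. So the problems in item 1 are equivalent to QBF under quasi-polynomial-time reductions. By the space hierarchy theorem, they are not EXPSPACE-hard.

### 7.1. An Exponential-Time Procedure

A quasi-polynomial space bound does not by itself give an exponential time bound. We obtain one by working on compressed prefixes.

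**Theorem 7.4.** $\mathrm{MC}(\mathrm{PLTL},\mathcal{OA})$ is in EXPTIME, even when formulae are encoded as directed acyclic graphs. $\mathrm{MC}(\mathrm{DMA},\mathcal{OA})$ is in EXPTIME too.

**Proof.** List the distinct subformulae as $\chi_1,\dots,\chi_m=\phi$, each after its arguments. The rank is at most $m$, so $\log H\le2^{n^{O(1)}}$ by (3). Let $W_j$ be the prefix of $w$ of length $(m-j)H+1$, with each position annotated by the truth values of $\chi_1,\dots,\chi_j$ in the infinite word $w$. Proposition 6.2 gives an SLP for $W_0$ in exponential time.

To pass from $W_{j-1}$ to $W_j$, we apply a transducer with at most two states and then delete the last $H$ letters.

- For atoms and Boolean operators, the new value depends only on the current annotated letter.
- For $\mathsf X^{-1}$ and $\mathsf S$, the transducer reads from left to right and keeps one bit, initially false. This bit is the previous value of the argument or of $\chi_j$, respectively. All outputs are correct.
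- For $\mathsf X$ and $\mathsf U$, it works symmetrically from right to left. For $\mathsf X$, only the last output can be wrong. For $\mathsf U$, it outputs true exactly when there is a witness inside $W_{j-1}$. By Theorem 3.2, only the last $H$ outputs can be wrong.

Each step multiplies the size of the SLP by at most four. So we obtain $W_m$ in exponential time, and its only letter contains the answer.

For an automaton, take $H$ from Lemma 3.5 and compute an SLP for $w[0,2H)$. Apply the automaton as a transducer that outputs each state entered, and take the suffix of length $H$. The letters of this suffix can be read off the SLP. By Lemma 3.5 they are exactly the states entered infinitely often, and this set decides acceptance. ∎

### 7.2. The Special Case of a Constant Exponent

The only superpolynomial factor in Theorem 7.3 comes from the exponent $c$ in Lemma 4.1.

**Proposition 7.5.**

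1. For each fixed one-angle system, with its fixed set of atoms, PLTL model-checking is in PSPACE.
2. If Lemma 4.1 holds with $c$ an absolute constant and $\nu$ polynomial, then all the problems in Theorem 7.3 are PSPACE-complete.

**Proof.** In both cases, Proposition 4.3 gives a constant $\kappa$ and a polynomial $\log A$. Then $\log H\le(\kappa+1)^{1+\log_2n}\log(3mA)$ is polynomial, and Lemmas 7.1 and 7.2 apply with this $H$. ∎

## 8. Conclusion

We have shown that LTL model-checking for linear dynamical systems of dimension at most three has the complexity of QBF up to quasi-polynomial reductions, with or without past-time operators. The table collects our bounds. Each row holds for $\mathcal{LDS}(2)$, $\mathcal{LDS}(3)$ and $\mathcal{OA}$.

| Specifications | Lower bound | Upper bounds |
|---|---|---|
| Flat LTL; $\mathrm{PLTL}_k$ for fixed $k\ge1$ | PSPACE-hard | PSPACE |
| LTL, PLTL | PSPACE-hard | space $n^{O(\log n)}$; EXPTIME |
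| PLTL with shared subformulae | PSPACE-hard | EXPTIME |
| Deterministic Muller automata | none proved here | EXPTIME |

Membership in PSPACE for unrestricted formulae remains open, as does the exact complexity for automata. We do not know whether the hypothesis of Proposition 7.5(2) holds. Exponents independent of the heights have recently been announced for logarithms of rational numbers [6], but with ineffective constants, whereas that hypothesis requires a uniform constant for algebraic numbers.
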